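\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\pab}[1]{p_{#1}^{\ast\mathrm{ab}}}
\newcommand{\Lab}[1]{\mathcal{L}_{#1}^{\mathrm{ab}}}

\begin{document}
\title[Abelian pattern complexity by the polynomial method]
{Abelian maximal pattern complexity by the polynomial method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be an aperiodic word over $\ell\geq2$ letters, all of which
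occur infinitely often. Zeng, Xue and Zeng proved that its Abelian maximal
pattern complexity satisfies $\pab{\alpha}(k)\geq m$ as soon as
$\binom m2\leq(\ell-1)(k-\ell+2)$. We give a short algebraic proof. The
required pattern comes from a lattice point of a simplex at which a product
of determinants does not vanish.

We also give short proofs of their other four main theorems: the bound
$k+\ell-1$ for recurrent words, its case of equality, the criterion for
eventual periodicity, and the description of Abelian pattern Sturmian words.
Finally, we show that the weaker hypothesis $\binom m2\leq(\ell-1)k$
suffices, which answers one of their questions.
\end{abstract}

\subjclass[2020]{Primary 37B10; Secondary 68R15.}
\keywords{Abelian maximal pattern complexity; aperiodic words; polynomial
method; Vandermonde determinant}
\maketitle

\section{Introduction}

Entropy assigns the same value to all symbolic systems of subexponential
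growth, and one compares such systems through complexity functions. Let $\A$
be a finite alphabet, $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. A word
$\alpha=\alpha_0\alpha_1\cdots\in\A^{\N_0}$ is \emph{aperiodic} if it is not
eventually periodic, and \emph{recurrent} if each of its factors has
infinitely many occurrences. By the theorem of Morse and Hedlund
\cite{MH1940}, the aperiodic words are those with more than $n$ factors of
each length $n$.

Kamae and Zamboni \cite{KZ2002} replaced intervals by arbitrary finite
windows. A \emph{$k$-pattern} is a set $S=\{s_1<\cdots<s_k\}\subset\N_0$, and
at position $z$ it reads the word
$\alpha[z+S]=\alpha_{z+s_1}\cdots\alpha_{z+s_k}$. They showed that $\alpha$
is aperiodic exactly when, for each $k$, some $k$-pattern reads at least $2k$
different words. Larger alphabets were treated by Kamae and Rao \cite{KR2006}
and by Schlortt \cite{Schlortt2026}.

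The Abelian version is due to Kamae, Widmer and Zamboni \cite{KWZ2015}. With
$(\e_a)_{a\in\A}$ the standard basis of $\R^{\A}$, put
\begin{equation*}
\Psi_S(z):=\sum_{s\in S}\e_{\alpha_{z+s}},\qquad
\pab{\alpha}(k):=\max_{\sharp S=k}\ \sharp\{\Psi_S(z):z\in\N_0\}.
\end{equation*}
Thus $\Psi_S(z)$ is the \emph{Parikh vector} of $\alpha[z+S]$, and
$\pab{\alpha}$ is the \emph{Abelian maximal pattern complexity} of $\alpha$.

\begin{theorem}[\cite{KWZ2015}]\label{thm:KWZ}
Let $\sharp\A=\ell\geq2$. Suppose that $\alpha$ is recurrent and that
$(\mathbf 1_B(\alpha_n))_{n\geq0}$ is aperiodic for every nonempty
$B\subsetneq\A$. Then $\pab{\alpha}(k)\geq(\ell-1)k+1$ for every $k\in\N$.
\end{theorem}

Zeng, Xue and Zeng \cite{ZXZ} recently determined what happens under weaker
hypotheses. Their results use the following terms. The \emph{residue words}
of $\alpha$ modulo $m$ are $(\alpha_{j+nm})_{n\geq0}$, $0\leq j<m$. If one of
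them is $x$ and the others are constant, $\alpha$ is an
\emph{$m$-interleaving} of $x$. It is \emph{separated} if no two residue
words share a letter. The class $\mathcal A_\ell$ consists of the aperiodic
words over $\ell$ letters in which all letters occur infinitely often. Put
\begin{equation*}
\Lab{\ell}(k):=\min_{\alpha\in\mathcal A_\ell}\pab{\alpha}(k),\qquad
f(k):=\min\Bigl\{m\in\N:\binom m2\geq k\Bigr\}.
\end{equation*}
A word is \emph{Abelian pattern Sturmian} if $\pab{\alpha}(k)=f(k)$ for all
$k\in\N$; Lemma \ref{lem:forest} will show that $f=\Lab{2}$. For
$D\subset\N_0$, the bipartite graph $\Gamma_D$ has a copy of $\N_0$ on each
side, and joins $z$ on the left to $s$ on the right when $z+s\in D$.

\medskip\noindent\textbf{Main results.}
We reprove the five main theorems of \cite{ZXZ} and keep their numbering. The
first two concern recurrent words.

\begin{maintheorem}[\cite{ZXZ}]\label{thm:1}
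Every recurrent aperiodic word $\alpha$ with exactly $\ell\geq2$ letters
satisfies $\pab{\alpha}(k)\geq k+\ell-1$ for every $k\in\N$.
\end{maintheorem}

\begin{maintheorem}[\cite{ZXZ}]\label{thm:2}
Equality holds in Theorem \ref{thm:1} for every $k$ precisely when $\alpha$
is a separated $(\ell-1)$-interleaving of a binary word that is recurrent and
aperiodic.
\end{maintheorem}

The next two give the threshold for aperiodicity and the words that lie on it.

\begin{maintheorem}[\cite{ZXZ}]\label{thm:3}
If $\alpha$ is eventually periodic, then $\pab{\alpha}$ is bounded. If
$\alpha$ is aperiodic, then $\binom{\pab{\alpha}(k)}{2}\geq k$ for every
$k\in\N$. Hence both implications are equivalences.
\end{maintheorem}

\begin{maintheorem}[\cite{ZXZ}]\label{thm:4}
Up to the names of the letters, the Abelian pattern Sturmian words are the
characteristic words $\mathbf 1_D$ of the infinite sets $D\subset\N_0$ for
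which $\Gamma_D$ is a forest.
\end{maintheorem}

The fifth has the longest proof in \cite{ZXZ} and is our principal subject.
It yields the law $\Lab{\ell}(k)=\sqrt{2(\ell-1)k}+O_\ell(1)$.

\begin{maintheorem}[\cite{ZXZ}]\label{thm:5}
If $\ell\geq2$, $\alpha\in\mathcal A_\ell$, and $m,k\in\N$ satisfy
$\binom m2\leq(\ell-1)(k-\ell+2)$, then $\pab{\alpha}(k)\geq m$.
\end{maintheorem}

The proof in \cite{ZXZ} splits according to whether the orbit closure of
$\alpha$ contains a periodic word. One case rests on Theorem \ref{thm:KWZ}.
The other builds the pattern inductively, using left-infinite limit words,
Ramsey's theorem, spanning trees and two lemmas on affine separation. Our
proof needs none of these. We take $m$ positions in explicit arithmetic
progressions and write down one polynomial that vanishes whenever two of
their Parikh vectors agree. Lemma \ref{lem:shifts} shows that the polynomial
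is not identically zero, and Lemma \ref{lem:simplex} then supplies a
$k$-pattern for every $k$ not smaller than its degree.

A further parity argument answers the first of the two questions at the end
of \cite{ZXZ}.

\begin{maintheorem}\label{thm:6}
If $\ell\geq2$, $\alpha\in\mathcal A_\ell$, and $m,k\in\N$ satisfy
$\binom m2\leq(\ell-1)k$, then $\pab{\alpha}(k)\geq m$.
\end{maintheorem}

Several ingredients come from earlier work. From \cite{ZXZ} we keep the
grouping of positions by the periodic part of $\alpha$, and the degree of our
polynomial equals the cost of their construction with balanced groups. The
upper bounds in Lemmas \ref{lem:interleaving} and \ref{lem:forest} are
theirs. So is the outline of Sections \ref{sec:criterion} and \ref{sec:APS},
where the savings come mainly from Lemma \ref{lem:simplex} and from the short
proof of Theorem \ref{thm:1}. That proof combines return times with Ramsey's
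theorem, an idea of \cite{KWZ2015}. Forcing distinct values by a Vandermonde
polynomial is familiar from Alon's Combinatorial Nullstellensatz \cite{Alon},
and the interpolation fact behind Lemma \ref{lem:simplex} is classical
\cite{CY1977}. The action of polynomials on finitely valued sequences was
applied to pattern complexity by Kari and Szabados \cite{KS}. No result of
\cite{ZXZ} or \cite{KWZ2015} is assumed below.

Section \ref{sec:prelim} contains the common tools. Theorems
\ref{thm:1}--\ref{thm:4} are proved in Sections
\ref{sec:recurrent}--\ref{sec:APS}, in that order. Section \ref{sec:general}
treats Theorem \ref{thm:5}, the square-root law and Theorem \ref{thm:6}. The
proof of Theorem \ref{thm:5} consists of Lemma \ref{lem:simplex} and
Subsections \ref{sub:shifts} and \ref{sub:proof}, and can be read directly
after Section \ref{sec:prelim}.

\section{Notation and preliminaries}\label{sec:prelim}

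We write $\T$ for the left shift and $\Orb(\alpha)$ for the closure of
$\{\T^n\alpha:n\in\N_0\}$ in the product topology. The indicator word of a
letter $a$ in $\alpha$ is $\pi_a(\alpha)\in\{0,1\}^{\N_0}$. For a binary word
$x$, the Parikh vector of $x[z+S]$ is recorded by the count
$c_S(z):=\sum_{s\in S}x_{z+s}$, so $\pab{x}(k)\leq k+1$.

Two observations will be used without comment. First, $\pab{\alpha}(k)$ does
not increase when $\alpha$ is replaced by $\pi_a(\alpha)$, by a word of
$\Orb(\alpha)$, or by a residue word modulo $m$. (In the last case, a pattern
$S$ for the residue word corresponds to $mS$ for $\alpha$.) Second, an
aperiodic word has an aperiodic indicator word and, for each $m$, an
aperiodic residue word modulo $m$. This is because finitely many eventually
periodic words have a common eventual period.

We quote three textbook results.
\begin{itemize}
\item Ramsey's theorem: for any two-coloring of the pairs in $\N$, some
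infinite set has all its pairs of one color.
\item Birkhoff's recurrence theorem: $\Orb(\alpha)$ contains a recurrent word.
\item A finitely generated torsion-free module over a principal ideal domain
is free.
\end{itemize}
Only the last is used for Theorems \ref{thm:5} and \ref{thm:6}.

\begin{lemma}\label{lem:interleaving}
If $\alpha$ is an $m$-interleaving of $x$, then, with $\pab{x}(0)=1$,
\begin{equation*}
\pab{\alpha}(k)\leq\max_{k_0+\cdots+k_{m-1}=k}\ \sum_{j=0}^{m-1}\pab{x}(k_j).
\end{equation*}
\end{lemma}

\begin{proof}
Let $x$ occupy the class $t$ modulo $m$, and let $S$ have $k_j$ elements in
the class $j$. As $z$ runs through the class $t-j$, these $k_j$ elements read
from $x$, and the rest of $S$ contributes a constant vector. So $\Psi_S$
takes at most $\pab{x}(k_j)$ values on that class.
\end{proof}

Fix $\alpha$ and a finite set $Z\subset\N_0$. The \emph{column} of $s\in\N_0$
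is
\begin{equation*}
u(s):=(\e_{\alpha_{z+s}})_{z\in Z}\in(\R^{\A})^Z,
\qquad\text{so that}\qquad
\sum_{s\in S}u(s)=(\Psi_S(z))_{z\in Z}.
\end{equation*}
Call a column \emph{persistent} if it equals $u(s)$ for infinitely many $s$.
There are finitely many columns, so $u(s)$ is persistent for all large $s$.
Let $H_Z$ be the affine hull of the persistent columns, and
$kH_Z:=\{kv:v\in H_Z\}$. A polynomial is \emph{nonzero on} an affine space if
it does not vanish identically there. A product of such polynomials is again
nonzero on that space.

\begin{lemma}\label{lem:simplex}
Let $F$ be a polynomial on $(\R^{\A})^Z$ of degree at most $k$ that is nonzero
on $kH_Z$. Then $F(u_1+\cdots+u_k)\neq0$ for some persistent columns
$u_1,\ldots,u_k$, not necessarily distinct. Consequently
$F\bigl((\Psi_S(z))_{z\in Z}\bigr)\neq0$ for some $k$-pattern $S$, which can
be chosen to avoid any given finite set.
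\end{lemma}

\begin{proof}
Choose an affine basis $v_0,\ldots,v_n$ of $H_Z$ among the persistent
columns. Then
\begin{equation*}
G(\lambda):=F\Bigl(kv_0+\sum_{i=1}^n\lambda_i(v_i-v_0)\Bigr)
\end{equation*}
is a nonzero polynomial of degree at most $k$. Expand it as
$\sum_\mu a_\mu\prod_i\binom{\lambda_i}{\mu_i}$, over the $\mu\in\N_0^n$ with
$|\mu|:=\sum_i\mu_i\leq k$. Take $\mu$ with $a_\mu\neq0$ and $|\mu|$ minimal.
All other terms vanish at $\lambda=\mu$, so $G(\mu)=a_\mu\neq0$. The argument
of $F$ there is the sum of $k-|\mu|$ copies of $v_0$ and $\mu_i$ copies of
$v_i$ for $1\leq i\leq n$. By persistence, these $k$ columns can be realized
by distinct and arbitrarily large integers $s$.
\end{proof}

\section{The linear bound for recurrent words}\label{sec:recurrent}

Call $d\in\N$ an \emph{$L$-return} of $\alpha$ if $\alpha_{n+d}=\alpha_n$ for
$0\leq n\leq L$. A word is recurrent exactly when it has an $L$-return for
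every $L$.

\begin{proof}[Proof of Theorem \ref{thm:1}]
Choose a letter $a$ with $x:=\pi_a(\alpha)$ aperiodic. There is a word $w$ of
any given length such that $w0$ and $w1$ both occur in $x$. Otherwise each
factor of that length would determine the next letter, and $x$ would be
eventually periodic.

Let $s_0=0$, and let $R_0$ be a finite set of positions at which $\alpha$
shows all $\ell$ letters. Given $s_{j-1}$ and $R_{j-1}$, add a
$(\max R_{j-1}+s_{j-1})$-return to $s_{j-1}$ to obtain $s_j$. Then
\begin{equation}\label{eq:copy}
\alpha_{z+s_j}=\alpha_{z+s_{j-1}}\qquad(z\in R_{j-1}).
\end{equation}
Take $w$ as above of length $s_j$, let $w0$ and $w1$ occur in $x$ at $z_j^0$
and $z_j^1$, and set $R_j:=R_{j-1}\cup\{z_j^0,z_j^1\}$. For $i<j$ the letter
$x_{z_j^\varepsilon+s_i}$ does not depend on $\varepsilon$, and we use it as
the color of the pair $\{i,j\}$. For $i\geq j$ this letter is $\varepsilon$,
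by \eqref{eq:copy}.

By Ramsey's theorem there are $1\leq j_1<\cdots<j_k$ whose pairs all have one
color $b$. Put $S:=\{s_{j_1},\ldots,s_{j_k}\}$. For $1\leq h<k$ and
$z=z_{j_{h+1}}^{1-b}$ we have $x[z+S]=b^h(1-b)^{k-h}$. This gives $k-1$
values of $\Psi_S$ with $a$-coordinates $1,\ldots,k-1$. By \eqref{eq:copy},
the positions in $R_0$ give $\ell$ further values, namely $k\e_c$ for each
letter $c$.
\end{proof}

\section{Recurrent words of least complexity}\label{sec:equality}

The structure in Theorem \ref{thm:2} is already forced by equality at $k=2$
and $k=3$.

\begin{proof}[Proof of Theorem \ref{thm:2}]
An $(\ell-1)$-interleaving of a binary word has complexity at most $k+\ell-1$
by Lemma \ref{lem:interleaving}, and Theorem \ref{thm:1} gives equality.

Conversely, suppose that $\pab{\alpha}(2)=\ell+1$ and
$\pab{\alpha}(3)=\ell+2$. We may assume $\ell\geq3$, as there is nothing to
prove for $\ell=2$.

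\emph{Step 1: a periodic image.} Let $d_0$ be an $L$-return, where
$\alpha_0\cdots\alpha_L$ contains all letters. The pattern $\{0,d_0\}$
produces all $\ell$ vectors $2\e_c$, and hence at most one other vector. So
all mismatches $\alpha_n\neq\alpha_{n+d_0}$ involve the same two letters
$a,b$. Replacing both by a symbol $\ast$ turns $\alpha$ into a periodic word
$\sigma$ with $\ell-1$ symbols. Let $m\geq2$ be its least period. For
$L\geq m$, every $L$-return of $\alpha$ is a period of $\sigma$, and thus a
multiple of $m$.

Now take $L\geq m$ so large that every factor of $\alpha$ of length $m$ has
an occurrence starting in $[0,L]$, and let $d$ be an $L$-return. By
aperiodicity there is $t\geq m$ with $\alpha_t\neq\alpha_{t+d}$. Since
$m\mid d$, these two letters are $a$ and $b$.

\emph{Step 2: if $0<h<m$ and $\sigma_{t+h}\neq\ast$, then $\sigma_{n+h}$ is a
function of $\sigma_n$.} Put $c:=\sigma_{t+h}$ and
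$\Pi:=\{(\alpha_n,\alpha_{n+h}):n\in\N_0\}$. Each pair $(y,y')\in\Pi$ occurs
at some $n\leq L$, where the pattern $\{0,h,d\}$ produces $2\e_y+\e_{y'}$.
These vectors are distinct, and position $t$ produces the further vector
$\e_a+\e_b+\e_c$. Therefore $\sharp\Pi\leq\ell+1$.

Every letter begins some pair of $\Pi$. The positions $t$ and $t+d$ give the
pairs $(a,c)$ and $(b,c)$. The positions $t-h$ and $t+d-h$ give two more
pairs, one ending in $a$ and one in $b$. If $\sigma_{t-h}=\ast$, all four
begin with $a$ or $b$, so $\sharp\Pi\geq4+(\ell-2)$, which is too large.
Hence the last two pairs begin with the letter $c':=\sigma_{t-h}\neq\ast$.
The bound $\sharp\Pi\leq4+(\ell-3)$ now shows that $\Pi$ consists of these
four pairs and exactly one pair beginning with each letter outside
$\{a,b,c'\}$. This proves the claim.

\emph{Step 3: conclusion.} Suppose that $\sigma_n=\ast$. By Step 2, the block
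$\sigma_n\cdots\sigma_{n+m-1}$ agrees with $\sigma_t\cdots\sigma_{t+m-1}$
wherever the latter is not $\ast$. Both blocks contain equally many symbols
$\ast$, so they are equal and $n\equiv t\pmod m$. In particular
$\sigma_{t+1}\neq\ast$, and Step 2 applies with $h=1$. Each symbol of
$\sigma$ thus determines the next, so none is repeated within a period. Hence
$m=\ell-1$, and $\alpha$ is a separated $m$-interleaving of a word $x$ over
$\{a,b\}$. This word is aperiodic because $\alpha$ is. It is recurrent
because the $L$-returns of $\alpha$ with $L\geq m$ are multiples of $m$.
\end{proof}

\section{The criterion for eventual periodicity}\label{sec:criterion}

The two lemmas of this section serve for both Theorem \ref{thm:3} and
Theorem \ref{thm:4}.

\begin{lemma}\label{lem:zeros}
Let $x\in\{0,1\}^{\N_0}$ be aperiodic, with $0^\infty\in\Orb(x)$.
\begin{enumerate}
\item For every nonempty pattern $S$, the count $c_S$ takes the values $0$
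and $1$.
\item Let $b\in\{1,2\}$ and $n\in\N$. If a pattern $S_0$ satisfies
$c_{S_0}\geq b$ on a set $Z$ of $n$ positions, then $\pab{x}(k)\geq n+b$ for
all $k\geq\sharp S_0+\binom n2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The word $x$ has arbitrarily long blocks of zeros and infinitely many
ones. So $0^{1+\max S}1$ occurs at some position $z$, and then $c_S(z)=0$ and
$c_S(z+1)=1$.

(2) Put $j:=k-\sharp S_0$, and let $y_z$ be the coordinate of
$(\R^{\{0,1\}})^Z$ belonging to the position $z$ and the letter $1$. Consider
\begin{equation*}
F:=\prod_{z,z'\in Z,\ z<z'}\bigl(y_z+c_{S_0}(z)-y_{z'}-c_{S_0}(z')\bigr),
\qquad\deg F=\binom n2\leq j.
\end{equation*}
If a factor vanished on $jH_Z$, then $x_{z+s}-x_{z'+s}$ would be constant for
large $s$. The constant would be $0$ because $x$ is bounded, contrary to
aperiodicity. Lemma \ref{lem:simplex} therefore extends $S_0$ to a
$k$-pattern $S$ whose counts on $Z$ are distinct. These $n$ counts are at
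least $b$, and (1) supplies $b$ smaller ones.
\end{proof}

\begin{lemma}\label{lem:residue}
Let $x\in\{0,1\}^{\N_0}$ be aperiodic, with $\pab{x}(k)\leq k$ for some
$k\in\N$. Then $\Orb(x)$ contains a periodic word $\beta$, of period $q$ say,
and $x$ has an aperiodic residue word $y$ modulo $q$ such that $\Orb(y)$
contains a constant word.
\end{lemma}

\begin{proof}
By Birkhoff's theorem $\Orb(x)$ contains a recurrent word. By Theorem
\ref{thm:1} it is eventually periodic; let $\beta$ be a periodic shift of it.
All prefixes of $\beta$ occur in $x$, so every residue word of $x$ modulo $q$
has arbitrarily long constant blocks. Take an aperiodic one as $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
An eventually periodic word has finitely many shifts, and their number bounds
$\pab{\alpha}$. Now let $\alpha$ be aperiodic, put $n:=\pab{\alpha}(k)$, and
suppose that $\binom n2<k$. An aperiodic indicator word $x$ of $\alpha$ has
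$\pab{x}(k)\leq n\leq1+\binom n2\leq k$. Take $y$ from Lemma
\ref{lem:residue}, and name its letters so that $0^\infty\in\Orb(y)$. Apply
Lemma \ref{lem:zeros}(2) to $y$, with $b=1$, $S_0=\{0\}$ and $n$ occurrences
of the letter $1$. This gives $n\geq\pab{y}(k)\geq n+1$, a contradiction.
\end{proof}

\section{Abelian pattern Sturmian words and forests}\label{sec:APS}

\begin{lemma}\label{lem:forest}
If $D\subset\N_0$ is infinite and $\Gamma_D$ is a forest, then $\mathbf 1_D$
is aperiodic and Abelian pattern Sturmian. This applies to
$D=\{3^j:j\in\N_0\}$, and hence $\Lab{2}=f$.
\end{lemma}

\begin{proof}
If $\mathbf 1_D$ were eventually periodic, $D$ would contain a progression
$a,a+q,a+2q$. The left vertices $0,q$ and the right vertices $a,a+q$ would
then form a cycle. So $\mathbf 1_D$ is aperiodic, and its complexity is at
least $f(k)$ by Theorem \ref{thm:3}.

Let a $k$-pattern $S$ have $n$ distinct positive counts, and choose one
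position for each. These positions and $S$ span a forest with $n+k$ vertices
and at least $1+\cdots+n$ edges. Thus $\binom n2<k$, and $c_S$ takes at most
$n+1\leq f(k)$ values.

Finally, let $D$ be the set of powers of $3$, and let $(z,s)$ be an edge with
largest sum $M$ on a cycle of $\Gamma_D$. The two adjacent edges of the cycle
have smaller sums, which are therefore at most $M/3$. Hence $z,s\leq M/3$,
which is incompatible with $z+s=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
One direction is Lemma \ref{lem:forest}. Let $x$ be Abelian pattern Sturmian.
It has $f(1)=2$ letters and is aperiodic by Theorem \ref{thm:3}. As $f(3)=3$,
Lemma \ref{lem:residue} provides $\beta$, $q$ and $y$. Name the letters so
that $0^\infty\in\Orb(y)$, and choose a $3$-pattern $Q$ such that $y[Q]$ has
exactly two ones. By Lemma \ref{lem:zeros}(1), the counts $0,1,2$ occur for
$Q$ in $y$, and hence for $qQ$ in $x$. A letter $1$ in $\beta$ would add the
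count $3$, so $\beta=0^\infty$.

Write $x=\mathbf 1_D$; the set $D$ is infinite by aperiodicity. Suppose that
a cycle of $\Gamma_D$ has left vertex set $Z$ and right vertex set $S_0$,
each of size $n$. Then $c_{S_0}\geq2$ on $Z$. For
$k=n+\binom n2=\binom{n+1}2$, Lemma \ref{lem:zeros}(2) gives
$\pab{x}(k)\geq n+2$, whereas $f(k)=n+1$. So $\Gamma_D$ has no cycle.
\end{proof}

\section{Square-root bounds over arbitrary alphabets}\label{sec:general}

Fix $\ell\geq2$ and $\alpha\in\mathcal A_\ell$, and put $g:=\ell-1$.

\subsection{Independence of distant shifts}\label{sub:shifts}

Let $P$ be the vector space of the functions $\varphi:\A\to\R$ for which
$\varphi(\alpha):=(\varphi(\alpha_n))_{n\geq0}$ is eventually periodic. It
contains the constants and no injective function. Choose a basis
$1,\xi_1,\ldots,\xi_{c-1}$ of $P$, and complete it by $\eta_1,\ldots,\eta_r$
to a basis of all real functions on $\A$. Then
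\begin{equation*}
c,r\geq1,\qquad c+r=g+1.
\end{equation*}
Identifying $a$ with $\e_a$, we regard $\xi=(\xi_i)$ and $\eta=(\eta_j)$ as
linear maps from $\R^{\A}$ to $\R^{c-1}$ and $\R^r$. Replacing $\alpha$ by a
shift, we may assume that all $\varphi(\alpha)$ with $\varphi\in P$ are
periodic, with a common period $q$.

Call a set of integers \emph{$N$-spaced} if any two of its elements differ by
at least $N$.

\begin{lemma}\label{lem:shifts}
There is $N\in\N$ such that, for every finite $N$-spaced set
$Z'\subset\N_0$, no nontrivial linear combination of the sequences
$\T^z\eta_j(\alpha)$ $(z\in Z',\ 1\leq j\leq r)$ is eventually periodic.
\end{lemma}

\begin{proof}
The real sequences with finitely many values, taken modulo the eventually
periodic ones, form a module over $\R[\T]$. This module is torsion-free.
Indeed, if $Q\neq0$ and $Q(\T)w$ has eventual period $d$, then
$(\T^d-1)Q(\T)w$ is eventually zero. So $w$ eventually obeys a linear
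recurrence, and as it takes finitely many values, it is eventually periodic.

The classes $w_j$ of $\eta_j(\alpha)$ therefore generate a free module, which
we identify with some $\R[\T]^n$. They are linearly independent over $\R$ by
the choice of the $\eta_j$. Let $N$ exceed the degrees of all their entries.
For real $a_{z,j}$, the vector $\T^z\sum_ja_{z,j}w_j$ involves only the powers
$\T^i$ with $z\leq i<z+N$, and these ranges are disjoint for $z\in Z'$. Hence
$\sum_{z,j}a_{z,j}\T^zw_j=0$ forces every $a_{z,j}$ to vanish.
\end{proof}

Fix such an $N$. For finite sets $Z'\subset Z\subset\N_0$ and
$M\subset\N_0^r$ with $\sharp M=\sharp Z'$, define a polynomial in
$v=(v_z)_{z\in Z}\in(\R^{\A})^Z$ by
\begin{equation*}
V_{Z',M}(v):=\det\bigl(\eta_1(v_z)^{\mu_1}\cdots\eta_r(v_z)^{\mu_r}
\bigr)_{z\in Z',\ \mu\in M}.
\end{equation*}
The empty determinant is $1$. This generalized Vandermonde determinant has
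degree $\sum_{\mu\in M}|\mu|$, and it vanishes if $v_z=v_{z'}$ for two
distinct $z,z'\in Z'$.

\begin{corollary}\label{cor:V}
If $Z'$ is $N$-spaced and $k\in\N$, then $V_{Z',M}$ is nonzero on $kH_Z$ and
on each of its translates.
\end{corollary}

\begin{proof}
The linear map $v\mapsto(\eta(v_z))_{z\in Z'}$ sends $H_Z$ onto
$(\R^r)^{Z'}$. Otherwise the image would lie in an affine hyperplane, and a
nontrivial combination of the $\T^z\eta_j(\alpha)$ would be eventually
constant, contrary to Lemma \ref{lem:shifts}. So the numbers $\eta_j(v_z)$,
$z\in Z'$, can be prescribed freely on any translate of $kH_Z$. As a
polynomial in these numbers the determinant is nonzero, since the terms of
its expansion are distinct monomials.
\end{proof}

\subsection{Proof of Theorem \ref{thm:5}}\label{sub:proof}

List the pairs $(h,\mu)\in\{1,\ldots,c\}\times\N_0^r$ in order of
nondecreasing $|\mu|$, and let $d_0\leq d_1\leq\cdots$ be the successive
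values of $|\mu|$. Put
\begin{equation*}
\Delta(m):=c-1+d_0+\cdots+d_{m-1}.
\end{equation*}

\begin{proposition}\label{prop:degree}
If $m,k\in\N$ and $k\geq\Delta(m)$, then $\pab{\alpha}(k)\geq m$.
\end{proposition}

\begin{proof}
The functions $1,\xi_1,\ldots,\xi_{c-1}$ are linearly independent, and every
letter occurs in $\alpha$. So there are positions $t_1,\ldots,t_c$ for which
the vectors $(1,\xi(\alpha_{t_h}))$ form a basis of $\R^c$. These positions
are distinct modulo $q$. Let $M_h$ be the set of $\mu$ such that $(h,\mu)$ is
among the first $m$ pairs of the list, and put
\begin{equation*}
Z_h:=\{t_h+iqN:0\leq i<\sharp M_h\},\qquad
Z:=\{t_1,\ldots,t_c\}\cup Z_1\cup\cdots\cup Z_c.
\end{equation*}
The sets $Z_h$ are disjoint and have $m$ elements in all. The polynomial
\begin{equation*}
F:=U\prod_{h=1}^cV_{Z_h,M_h},\qquad\text{where}\quad
U(v):=\det\begin{pmatrix}1&\cdots&1\\
\xi(v_{t_1})&\cdots&\xi(v_{t_c})\end{pmatrix},
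\end{equation*}
has degree $\Delta(m)\leq k$. For a large multiple $s$ of $q$ we have
$u(s)\in H_Z$ and $U(ku(s))=k^{c-1}U(u(0))\neq0$. So $U$ is nonzero on
$kH_Z$, and so are the other factors by Corollary \ref{cor:V}.

Lemma \ref{lem:simplex} gives a $k$-pattern $S$ with
$F\bigl((\Psi_S(z))_{z\in Z}\bigr)\neq0$. The factor $V_{Z_h,M_h}$ shows that
$\Psi_S$ is injective on $Z_h$. By periodicity,
$\xi(\Psi_S(z))=\xi(\Psi_S(t_h))$ for all $z\in Z_h$, and the factor $U$
shows that these vectors differ for different $h$. Hence $\Psi_S$ takes $m$
distinct values on $Z_1\cup\cdots\cup Z_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:5}]
It remains to check that $\Delta(m)\leq\frac1g\binom m2+g-1$. We have $d_t=0$
for $t<c$. For $m<c$ this gives $\Delta(m)=c-1\leq g-1$, so let $m\geq c$.

Exactly $c\binom{d+r}r$ pairs have $|\mu|\leq d$. For $d=1$ this number is at
least $c+r=g+1$, so $d_t\leq1$ for $t\leq g$. For $d\geq2$ we have
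$\binom{d+r}r\geq r(d+1)$: at $d=2$ this says $(r-1)(r-2)\geq0$, and each
further degree contributes at least $r$ exponents $\mu$. Since $cr\geq g$, it
follows that $d_t\leq\max\{2,\lfloor t/g\rfloor\}$ for all $t$. Altogether,
\begin{equation*}
d_t\leq\delta_t:=
\begin{cases}
\lceil t/g\rceil,&0\leq t<2g,\\
\lfloor t/g\rfloor,&t\geq2g.
\end{cases}
\end{equation*}
For $1\leq t<c$ we have $d_t=0$ and $\delta_t=1$, which absorbs the summand
$c-1$ of $\Delta(m)$. Therefore
\begin{equation}\label{eq:count}
\Delta(m)\leq\sum_{t<m}\delta_t
\leq\sum_{t<m}\frac tg+\sum_{t<2g}\Bigl(\Bigl\lceil\frac tg\Bigr\rceil
-\frac tg\Bigr)=\frac1g\binom m2+g-1.
\end{equation}
Proposition \ref{prop:degree} completes the proof.
\end{proof}

\subsection{The square-root law}

\begin{corollary}[\cite{ZXZ}]
For $k\geq g$,
\begin{equation*}
\bigl\lfloor\sqrt{2g(k-g+1)}\bigr\rfloor\leq\Lab{\ell}(k)\leq\sqrt{2gk}+2g.
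\end{equation*}
Thus $\Lab{\ell}(k)=\sqrt{2(\ell-1)k}+O_\ell(1)$.
\end{corollary}

\begin{proof}
The integer on the left is an admissible $m$ in Theorem \ref{thm:5}. For the
upper bound, take a separated $g$-interleaving of the characteristic word of
the powers of $3$. It lies in $\mathcal A_\ell$. By Lemmas
\ref{lem:interleaving} and \ref{lem:forest} and the inequality
$f(n)\leq\sqrt{2n}+2$, its complexity is at most
$\sum_{j<g}(\sqrt{2k_j}+2)$ for some $k_j$ with sum $k$. The Cauchy--Schwarz
inequality bounds this by $\sqrt{2gk}+2g$.
\end{proof}

\subsection{Removing the additive term}

For large $m$, Theorem \ref{thm:6} follows from the degree count above. For
small $m$ we separate the sets $Z_h$ by parity instead of by the factor $U$.

\begin{proof}[Proof of Theorem \ref{thm:6}]
If $m\geq4g$, rounding down in the terms $\delta_t$ with $2g\leq t<4g$ saves
$g-1$ in \eqref{eq:count}. If $c\geq2$, then $c(r+1)-2g=(c-2)(r-1)\geq0$, so
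$d_t\leq1$ for $t<2g$ and $\Delta(2g)\leq2g-1=\frac1g\binom{2g}2$. Recall also
that $d_t\leq t/g$ for $t\geq2g$. Hence $\Delta(m)\leq\frac1g\binom m2\leq k$
when $m\geq4g$, and also when $c\geq2$ and $m\geq2g$. Proposition
\ref{prop:degree} settles these cases.

We may thus assume that $m<4g$, and that $m<2g$ if $c\geq2$. Then
$m\leq\ell(r+1)$, since $\ell(r+1)\geq2\ell$ always and
$\ell(r+1)=(g+1)^2\geq4g$ when $c=1$. The identity
\begin{equation*}
\binom m2-g\bigl(2(m-\ell)+1\bigr)=\frac{(m-2g)(m-2g-1)}2\geq0
\end{equation*}
shows that $k\geq2(m-\ell)+1$. Let $S_0:=\{0\}$ for odd $k$ and
$S_0:=\{0,1\}$ for even $k$. Then $k=\sharp S_0+2j$ with an integer
$j\geq\max\{0,m-\ell\}$. Sort the positions $z\in\N_0$ into classes according
to $\Psi_{S_0}(z)$ modulo $2$.

\emph{Case 1: at least $\ell$ classes are infinite.} This always holds for odd
$k$. If $j=0$, then $m\leq\ell$ and the pattern $S_0$ suffices, so let
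$j\geq1$. Choose $N$-spaced sets $Z_1,\ldots,Z_\ell$ in different classes,
with $1\leq\sharp Z_h\leq r+1$, whose union $Z$ has $\max\{m,\ell\}$ elements.
Let $M_h\subset\N_0^r$ consist of $0$ and $\sharp Z_h-1$ unit vectors, and put
$w:=(\Psi_{S_0}(z))_{z\in Z}$. The polynomial $\prod_hV_{Z_h,M_h}(w+2v)$ has
degree $\sharp Z-\ell\leq j$ and is nonzero on $jH_Z$ by Corollary
\ref{cor:V}. Take columns $u_1,\ldots,u_j$ from Lemma \ref{lem:simplex}, and
for each $i$ add to $S_0$ two new elements with column $u_i$. The resulting
$k$-pattern $S$ satisfies $(\Psi_S(z))_{z\in Z}=w+2\sum_iu_i$. So $\Psi_S$ is
injective on each $Z_h$, and its values on different sets $Z_h$ differ
modulo $2$.

\emph{Case 2: $k$ is even and fewer than $\ell$ classes are infinite.} Let
$G_d$ be the graph on $\A$, with loops allowed, whose edges are the pairs
equal to $\{\alpha_n,\alpha_{n+d}\}$ for infinitely many $n$. (Similar graphs
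appear in \cite{KWZ2015}.) A tail of $\alpha$ is a walk on $G_1$ that visits
every vertex infinitely often, so $G_1$ is connected. Its edges other than
loops give distinct infinite classes, and a loop would give one more. Hence
$G_1$ is a tree without loops. Color it properly with two colors. The walk
alternates between the colors, so $c\geq2$ and $m<2g$.

Suppose that $k\geq4$. The walk crosses each of the $g$ edges in both
directions. Let $Z$ contain, for each directed edge, one position $z$ in the
tail at which $(\alpha_z,\alpha_{z+1})$ is that edge. Form $S$ by adding to
$S_0$ a set of $k-2$ positive even integers that all have the same column.
For $z\in Z$, the vector $\Psi_S(z)$ modulo $2$ determines the edge
$\{\alpha_z,\alpha_{z+1}\}$. Moreover, $k-1$ of the $k$ letters read have the
color of $\alpha_z$, so $\Psi_S(z)$ determines the direction too. Thus
$\pab{\alpha}(k)\geq2g>m$.

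Suppose that $k=2$. Then $m\leq\ell$, because $\binom{\ell+1}2>2g$. The pattern
$\{0,q\}$ therefore suffices if $G_q$ has at least $\ell$ edges. If it has
fewer, some component is a tree without loops. Let $\varphi$ be $1$ and $-1$
on the two color classes of that tree, and $0$ elsewhere. Then
$\varphi(\alpha_{n+q})=-\varphi(\alpha_n)$ for large $n$, so $\varphi\in P$.
But then $\varphi(\alpha)$ has period $q$ and must vanish, although every
letter occurs in $\alpha$. This contradiction completes the proof.
\end{proof}

The second question of \cite{ZXZ} is not settled by these arguments.

\begin{question}[\cite{ZXZ}]
What is the exact value of $\Lab{\ell}(k)$ for $\ell\geq3$, and can one word
of $\mathcal A_\ell$ attain it for all $k$ at once?
\end{question}

\end{document}
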